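# The form factor of star graphs at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the limiting spectral form factor of quantum star graphs at all times, for every limiting distribution of the bond lengths. It is given by one real integral over a bounded interval, and it never exceeds the Poisson value. Among graphs in which no bond carries a finite fraction of the total length, those with asymptotically equal lengths are the most rigid at every scale. For these we prove that the periodic orbit series has radius of convergence $\frac12y_1J_1(y_1)$, where $y_1$ is the first zero of $J_0$, and we obtain the asymptotics of its coefficients.

## 1. Introduction

The energy levels of a generic quantum system are expected to follow Poisson statistics if the classical motion is integrable [1], and random matrix statistics if it is chaotic [2]. Quantum graphs [3] are a convenient setting for these questions because their trace formula is exact; see [4] for a recent survey. Star graphs with many bonds follow neither law.

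Berkolaiko and Keating [5] expanded the form factor $K(\tau)$ of star graphs in powers of $\tau$, for nearly equal bond lengths. Berkolaiko, Bogomolny and Keating [6] then obtained the two-point correlation function $R_2(x)$ as an oscillatory integral over two quadrants of the plane. It agrees with the result of Bogomolny, Gerland and Schmit [7] for Šeba billiards, that is, for the zeros of a meromorphic function with independent poles. Unequal residues are also treated in [7]. These calculations interchange limits and oscillatory integrals formally. Later work has dealt with level spacings [8], eigenfunctions [9], three-point correlations and glued stars [10], and rose graphs [11].

The analytic structure of $K$ was left unsettled in [6]. Padé approximants suggested that there is no singularity at positive $\tau$. A stationary point of the integrand suggested that the series of [5] diverges beyond $|\tau|\approx0.624$, but only stationary points on one line were examined.

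Here we calculate the form factor rigorously, for individual graphs and any distribution of lengths. Our main result is Proposition 1. For equal lengths it reads

$$K_*(\tau)=1-\int_{-2\tau}^{2\tau}e^{-s}\,\frac{I_0(z)^2-I_1(z)^2}{I_0(z)}\,du,\qquad z=\sqrt{s^2-u^2}. \tag{1}$$

In this formula $s\ge|u|$ is fixed by the condition $\mathbb E|N-N'|=2\tau$, where $N$ and $N'$ are independent Poisson variables with means $(s\pm u)/2$.

The integrand in (1) is positive, and it remains so for unequal lengths. We use this to show that $1-R_2$ is positive definite (Proposition 2), and that the equal-length statistics are extremal and arise for no other distribution (Proposition 3). We then settle the questions about singularities raised in [6] (Propositions 4 and 5).

## 2. Quantum star graphs

Consider $-d^2/dx^2$ on a star with rationally independent bond lengths $L_1,\dots,L_v$. We impose Neumann conditions at the outer vertices and Kirchhoff conditions at the centre. The wavenumbers $k_n$, taken with both signs, are the zeros of $\prod_j\cos kL_j\,\sum_j\tan kL_j$. Put

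$$\mathcal L=\sum_jL_j,\qquad \lambda_j=L_j/\mathcal L,\qquad \ell_j=v\lambda_j,\qquad \mu_v=\frac1v\sum_j\delta_{\ell_j}.$$

The points $x_n=k_n\mathcal L/\pi$ have unit density and form an almost periodic set. Their two-point measure is

$$\gamma_v(f)=\lim_{Y\to\infty}\frac1Y\sum_{0<x_n\le Y}\sum_{n'}f(x_{n'}-x_n).$$

With $\zeta_j=-e^{2\pi i\lambda_jx}$, the secular function is a constant multiple of $e^{-i\pi x}H$, where

$$H=\xi\prod_j(1-\zeta_j),\qquad \xi=\frac1v\sum_j\frac{1+\zeta_j}{1-\zeta_j}.$$

In the unit polydisc $\operatorname{Re}\xi>0$, and $\xi(0)=1$. Hence $\log H=\sum A_{\mathbf n}\zeta^{\mathbf n}$ and $\log\xi=\sum B_{\mathbf n}\zeta^{\mathbf n}$, with real coefficients and $\mathbf n\ne0$. The numbers $\tau_{\mathbf n}=\sum_jn_j\lambda_j$ are distinct.

Let $\pi_\eta(x)=\eta/\pi(x^2+\eta^2)$. The logarithmic derivative at $x+i\eta$ gives the trace formula [3],

$$\sum_n\pi_\eta(x-x_n)=1-2\operatorname{Re}\sum_{\mathbf n}\tau_{\mathbf n}A_{\mathbf n}\zeta^{\mathbf n}.$$

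Its mean square in $x$ is

$$\gamma_v(\pi_{2\eta})=1+2\int e^{-2T\tau}K_v(d\tau),\qquad K_v=\sum_{\mathbf n}\tau_{\mathbf n}^2A_{\mathbf n}^2\,\delta_{\tau_{\mathbf n}}, \tag{2}$$

where $T=2\pi\eta$. The measure $K_v$ is the form factor of the graph.

We have $A_{\mathbf n}=B_{\mathbf n}$ unless $\mathbf n$ has a single nonzero entry $k$. In that case, setting the other variables to zero gives $A_{\mathbf n}=-\varrho^k/k$ and $B_{\mathbf n}=(1-\varrho^k)/k$, with $\varrho=1-2/v$. Thus

$$K_v=S_v-2S_v'+\tau^2\mathcal B_v, \tag{3}$$

where

$$S_v=\sum_j\lambda_j^2\sum_{k\ge1}\delta_{k\lambda_j},\qquad S_v'=\sum_j\lambda_j^2\sum_{k\ge1}(1-\varrho^k)\delta_{k\lambda_j},\qquad \mathcal B_v=\sum_{\mathbf n}B_{\mathbf n}^2\delta_{\tau_{\mathbf n}}.$$

We study sequences of graphs for which

$$v\to\infty,\qquad \max_j\lambda_j\to0,\qquad \mu_v\to\mu\ \text{ weakly on }[0,\infty). \tag{4}$$

Each $\mu_v$ has mean one, so the last condition always holds along a subsequence, and $\theta=\int\ell\,d\mu\le1$. The case treated in [5, 6] is $\mu=\delta_1$.

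## 3. Differences of Poisson variables

Let $X=N-N'$, where $N$ and $N'$ are independent Poisson variables with means $a$ and $b$. Write

$$s=a+b,\qquad u=a-b,\qquad z=2\sqrt{ab}.$$

Then $p_k=\mathbb P(X=k)=e^{-s}(a/b)^{k/2}I_k(z)$ [12]. Define

$$m=\mathbb E|X|,\qquad \alpha=\mathbb P(X>0),\qquad \beta=\mathbb P(X<0),\qquad q=\alpha-\beta,$$

$$p=p_0=e^{-s}I_0(z),\qquad Q=e^{-s}I_1(z),\qquad h=zQ,\qquad W=p^2-Q^2 .$$

Applied to $\mathbb Ef(X)$, the derivatives $\partial_a$ and $\partial_b$ replace $f(X)$ by $f(X\pm1)-f(X)$. In the coordinates $(s,u)$ and $(a,b)$ respectively, this gives

$$m_s=p,\quad m_u=q,\qquad \frac{\partial(\alpha,\beta)}{\partial(a,b)}=\begin{pmatrix}p&-p_1\\-p_{-1}&p\end{pmatrix}. \tag{5}$$

The determinant is $W$. Summing the recurrence $kp_k=ap_{k-1}-bp_{k+1}$ gives

$$m=sp+uq+h. \tag{6}$$

With $\mathcal E=a\partial_a+b\partial_b$, it follows from these formulae and $(zI_1)'=zI_0$ that

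$$\mathcal Em=m-h,\qquad \mathcal Eh=-z^2p_s,\qquad \mathcal Ep=h-sp,\qquad \mathcal Eq=up. \tag{7}$$

In particular $q$ has the sign of $u$. We also have

$$|u|\le m\le s,\qquad |p_s|\le1/s,\qquad Q/z\le1/s. \tag{8}$$

The bound on $p_s$ comes from $p=\frac1{2\pi}\int_0^{2\pi}e^{-s(1-\cos\vartheta)+iu\sin\vartheta}d\vartheta$. The last bound holds because $I_1(z)/z$ increases.

Now average over the lengths:

$$m_\mu(a,b)=\int\ell\,m(a/\ell,b/\ell)\,d\mu,\qquad p_\mu(a,b)=\int p(a/\ell,b/\ell)\,d\mu .$$

Define $h_\mu,\alpha_\mu,\beta_\mu$ in the same way as $m_\mu$, and $Q_\mu$ in the same way as $p_\mu$. At $\ell=0$ each integrand is replaced by its limit, which is $|u|$ for $m$ and zero otherwise. Put $W_\mu=p_\mu^2-Q_\mu^2$.

The relations $h=zQ$ and $m_s=p$, the first two identities in (7), and the bounds (8) all hold for the averaged functions. The Jacobian of $\Gamma_\mu=(\alpha_\mu,\beta_\mu)$ is $W_\mu$.

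Suppose $\mu\ne\delta_0$. Then $W_\mu>0$, since $I_1<I_0$. Also $m_\mu\to\infty$ as $s\to\infty$, since at fixed $s$ the function $m$ is least at $u=0$, where it grows like $\sqrt s$.

**Lemma 1.** *If $\mu\ne\delta_0$, then $\Gamma_\mu$ is a diffeomorphism of the open quadrant onto the triangle $\Delta_\theta=\{\alpha,\beta>0,\ \alpha+\beta<\theta\}$.*

*Proof.* It is a local diffeomorphism into $\Delta_\theta$. It is proper, because $\alpha_\mu\le a$, $\beta_\mu\le b$, and $\alpha_\mu+\beta_\mu\to\theta$ as $s\to\infty$. It is therefore a covering of a simply connected domain. ∎

## 4. Two-point correlation function

**Proposition 1.** *Assume (4). Then $K_v\to K_\mu(\tau)\,d\tau$ and $\gamma_v\to\delta_0+R_2(x)\,dx$ vaguely, and the transforms (2) converge. If $\mu=\delta_0$, then $K_\mu=R_2=1$. Otherwise*

$$K_\mu(\tau)=1-\int_{-2\tau}^{2\tau}\frac{W_\mu}{p_\mu}\,du, \tag{9}$$

*where $s\ge|u|$ is the unique solution of $m_\mu=2\tau$, and*

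$$R_2(x)=1-2\iint_{a,b>0}W_\mu\cos(\pi xm_\mu)\,da\,db. \tag{10}$$

*Proof.* Fix $T>0$. Let $\langle\cdot\rangle$ denote the average over independent uniform phases of the $\zeta_j$, with $|\zeta_j|=e^{-T\lambda_j}$. We find the limit of each term in (3), and then combine them.

*A single bond.* For real $a,b>0$,

$$\langle e^{-a\xi-b\bar\xi}\rangle=\prod_jf_j,\qquad f_j=\langle e^{-(ay+b\bar y)/v}\rangle,\qquad y=\frac{1+\zeta_j}{1-\zeta_j}.$$

Put $r=e^{-T\lambda_j}$, $C=\coth T\lambda_j$ and $R=1/\sinh T\lambda_j$. Then $y=C-Re^{i\vartheta}$. The angle $\vartheta$ is distributed by the Poisson kernel $\frac1{2\pi}\sum_kr^{|k|}e^{ik\vartheta}$, because $\zeta_j=0$ corresponds to $(C-y)/R=r$.

Let $X$ have parameters $aR/v$ and $bR/v$. The exponential in $f_j$ equals $e^{-s(C-R)/v}\,\mathbb Ee^{i\vartheta X}$, so

$$f_j=e^{-s(C-R)/v}\,\mathbb E\,r^{|X|}. \tag{11}$$

Using $\pm X\le|X|\le N+N'$ and $C-Rr=R/r-C=1$, we obtain

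$$e^{-s/v}\le f_j\le e^{-|u|/v}. \tag{12}$$

Uniformly for bounded $\ell_j$, we have $C-R=O(1/v)$, $\ \lambda_j^2\,\mathbb EX^2=O(v^{-2})$, and $T\ell_jR/v=1+O(v^{-2})$. Since $m$ is Lipschitz, (11) gives

$$-v\log f_j=T\ell_j\,m\!\left(\frac a{T\ell_j},\frac b{T\ell_j}\right)+O(1/v).$$

The left side lies in $[0,s]$ for every $j$, and the $\mu_v$ are tight. Therefore

$$\langle e^{-a\xi-b\bar\xi}\rangle\to e^{-Tm_\mu(a/T,\,b/T)}. \tag{13}$$

*The term $\mathcal B_v$.* We have $\log\xi=\int_0^\infty(e^{-a}-e^{-a\xi})\,da/a$, and $\langle e^{-a\xi}\rangle=e^{-a}$ by the mean value property. Parseval's identity gives

$$\int e^{-2T\tau}d\mathcal B_v=\langle|\log\xi|^2\rangle=\iint\left(\langle e^{-a\xi-b\bar\xi}\rangle-e^{-s}\right)\frac{da\,db}{ab}.$$

By (12), the integrand lies between $0$ and the integrable function $(e^{-|u|}-e^{-s})/ab$. We may therefore insert (13). By the continuity theorem for Laplace transforms, $\mathcal B_v$ converges to a measure $\mathcal B$, and the derivatives of the transforms converge too.

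The $T$-derivative of $Tm_\mu(a/T,b/T)$ is $h_\mu(a/T,b/T)\ge0$. By Tonelli's theorem and the scale invariance of $da\,db/ab$,

$$\int2\tau e^{-2T\tau}d\mathcal B=\iint h_\mu e^{-Tm_\mu}\frac{da\,db}{ab}.$$

Uniqueness of Laplace transforms now shows that, for continuous $\chi$ with compact support in $(0,\infty)$,

$$\int\chi(2\tau)\,\tau^2d\mathcal B=\iint\frac{m_\mu Q_\mu}z\,\chi(m_\mu)\,da\,db. \tag{14}$$

*The terms $S_v$ and $S_v'$.* The transform of $S_v$ is $\sum_j\lambda_j^2/(e^{2T\lambda_j}-1)$, which tends to $1/2T$. Thus $S_v\to d\tau$.

The transform of $S_v'$ is the average over $j$ of

$$\frac{2\lambda_j^2r^2}{(1-r^2)(1-\varrho r^2)}.$$

This quantity is at most $1/2T^2$. It approaches $\ell_j/[2T(1+T\ell_j)]$ uniformly for bounded $\ell_j$. Hence

$$S_v'\to\Lambda(2\tau)\,d\tau,\qquad \Lambda(t)=\int\ell\,(1-e^{-t/\ell})\,d\mu. \tag{15}$$

If $\mu=\delta_0$, then (14) and (15) vanish and $K_\mu=1$. Assume from now on that $\mu\ne\delta_0$.

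*Integration by parts.* This step is a real-variable counterpart of the identity used in [6, Proposition 1]. We drop the subscript $\mu$ and put $\psi(t)=-\int_t^\infty\chi$. By (7) and $m_s=p$,

$$z^{-2}\mathcal E\big(h\psi(m)\big)=-p_s\psi(m)+\Big(\frac{mQ}z-Q^2\Big)\chi(m),$$

$$\partial_s\big(p\psi(m)\big)=p_s\psi(m)+p^2\chi(m).$$

All terms are integrable over the quadrant, by (8).

The first left side integrates to zero along each ray, since $h$ vanishes at the origin. For the second, use $da\,db=\frac12ds\,du$. On the axes $m=|u|$ and $p=\Lambda'(|u|)$, so its integral is $-\int_0^\infty\Lambda'\psi\,dt=\int_0^\infty\Lambda\chi\,dt$. Adding the two identities,

$$\iint\Big(\frac{mQ}z+W\Big)\chi(m)\,da\,db=\int_0^\infty\Lambda(t)\chi(t)\,dt. \tag{16}$$

Combining (3) and (14)–(16) gives

$$\int\chi(2\tau)K_\mu\,d\tau=\int\chi(2\tau)\,d\tau-\iint W\chi(m)\,da\,db. \tag{17}$$

At fixed $u$, the function $m$ increases strictly from $|u|$ to $\infty$, and $da\,db=dm\,du/2p$. This proves (9).

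Finally, (2) tends to $1+1/T-2\iint We^{-Tm}da\,db$. This is the integral of $\pi_{2\eta}$ against $\delta_0+R_2\,dx$, with $R_2$ as in (10). The integral (10) converges absolutely by Lemma 1. Lorentzian averages of an even positive measure are Stieltjes transforms in the variable $x^2$, so their convergence for all $\eta$ implies vague convergence. ∎

The condition $\max\lambda_j\to0$ was used only for $S_v$. If instead the decreasingly ordered $\lambda_j$ have limits, each nonzero limit $\lambda$ adds $\lambda^2\sum_k\delta_{k\lambda}-\lambda\,d\tau$ to the form factor. This describes every possible limit of $K_v$ as $v\to\infty$.

Let $\mathfrak m_\mu=m_\mu\circ\Gamma_\mu^{-1}$. Since $W_\mu\,da\,db=d\alpha\,d\beta$, equations (10) and (17) give the following.

**Proposition 2.** *If $\mu\ne\delta_0$, then $K_\mu(\tau)<1$ for all $\tau>0$, and*

$$\int_0^\tau(1-K_\mu)\,d\tau'=\operatorname{area}\{(\alpha,\beta)\in\Delta_\theta:\mathfrak m_\mu\le2\tau\}, \tag{18}$$

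$$R_2(x)=1-2\iint_{\Delta_\theta}\cos\big(\pi x\,\mathfrak m_\mu(\alpha,\beta)\big)\,d\alpha\,d\beta .$$

*Thus $1-R_2$ is positive definite and $R_2(0)=1-\theta^2$. In particular, $R_2(0)=0$ exactly when $\theta=1$.*

Using (14) in place of (16) gives a second form of (9), on the same curve:

$$K_\mu(\tau)=1-2\Lambda(2\tau)+2\tau\int_{-2\tau}^{2\tau}\frac{Q_\mu}{zp_\mu}\,du. \tag{19}$$

As an example, take $d\mu=\ell^{-3}e^{-1/\ell}d\ell$ and put $D=\sqrt{1+2s+u^2}$. Then

$$p_\mu=\frac{1+s}{D^3},\qquad Q_\mu=\frac z{D^3},\qquad m_\mu=\frac{s+u^2}D,\qquad \Lambda(t)=\frac t{1+t}.$$

The curve $m_\mu=t$ is the circular arc $D-t+iu=\sqrt{1+t^2}\,e^{i\vartheta}$, $|\vartheta|\le\arctan t$. On it $1+s=D(D-t)$, so the integral in (19) is $\int d\vartheta/D$. The result is elementary:

$$K_\mu(\tau)=1-\frac{4\tau}{1+2\tau}+2\tau\log\frac{(1+2\tau)^2}{1+4\tau^2}. \tag{20}$$

## 5. Expansion for small $\tau$

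Write $K_*=K_{\delta_1}$, which is the function (1). The functions $m,p,q,h,W$ are entire in $(a,b)$. Put

$$s=\rho,\qquad u=c\rho,\qquad \kappa=\sqrt{1-c^2},\qquad F(\rho,c)=m .$$

By (5)–(7),

$$q=cG,\qquad F_c=c\rho G,\qquad G(\rho,c)=\int_0^\rho e^{-w}I_0(\kappa w)\,dw. \tag{21}$$

Moreover $F(\rho,1)=\rho$, and

$$F(\rho,0)=G(\rho,0)=g(\rho):=\rho e^{-\rho}\big(I_0(\rho)+I_1(\rho)\big).$$

In these coordinates (9) becomes

$$K_*(\tau)=1-\int_{-1}^1\frac{\rho W}{F_\rho}\,dc,\qquad F(\rho,c)=2\tau. \tag{22}$$

For $\rho\ge0$ we have $F_\rho=p+cq>0$. The implicit function theorem therefore shows that $K_*$ is analytic at every $\tau\ge0$.

On the curve $m=t$ one has $z^2=(t^2-u^2)(1+t)+O(t^4)$. Also $I_1/zI_0=\frac12-\frac{z^2}{16}+O(z^4)$. Substitution in (19) gives

$$K_*(\tau)=1-4\tau+8\tau^2-\tfrac83\tau^3-\tfrac{16}5\tau^5+O(\tau^6),$$

in agreement with [5].

The agreement holds to all orders. Proposition 1 of [6] states that the series of [5] for $K-1$, integrated term by term against $e^{-2\pi ix\tau}$, is the expansion in $1/x$ of

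$$\iint_{u_1,u_2>0}e^{-\pi xM+2i(u_1+u_2)}\,(J_0^2+J_1^2)(2\sqrt{u_1u_2})\,du_1du_2 .$$

Here $M$ is given by a power series, which is that of $i\,m(-iu_1,-iu_2)$. The expansion involves only Taylor coefficients at the origin. Putting $(u_1,u_2)=i(a,b)$ and $T=i\pi x$ turns it, term by term, into the expansion of

$$-\iint We^{-Tm}da\,db=\int_0^\infty(K_*-1)e^{-2T\tau}d\tau .$$

By Watson's lemma, the series of [5] is the Taylor series of $K_*$.

## 6. Dependence on the bond lengths

We now compare $K_\mu$ with $K_*$. Let $\Gamma$ and $\mathfrak m$ refer to $\mu=\delta_1$. The comparison rests on a Jensen inequality for mixtures along a ray.

**Lemma 2.** *Fix $a,b>0$. If $\nu\ne\delta_0$ is a probability measure on $[0,\infty)$ with finite mean, then*

$$\int m(wa,wb)\,d\nu\ \ge\ \mathfrak m\Big(\int\Gamma(wa,wb)\,d\nu\Big),$$

*with equality only if $\nu$ is a point mass.*

*Proof.* Use $p=1-\alpha-\beta$ and $q=\alpha-\beta$ as coordinates on $\Delta_1$. By (5), $q$ is constant along the vector $(p+p_1,\,p+p_{-1})$ in the $(a,b)$-plane. Along this vector the derivative of $p$ is $-2W<0$. That of $m$ is

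$$p(2p+p_1+p_{-1})+q(p_1-p_{-1})>0,$$

since $q$ and $p_1-p_{-1}$ have the same sign. Hence $\partial\mathfrak m/\partial p<0$ throughout $\Delta_1$.

Normalise $a+b=1$, so that $w=\rho$ in the notation of Section 5. Let $\mathcal D(\nu)$ be the left side of the inequality minus the right side. Since $\mathfrak m\to0$ at the origin, we set $\mathcal D(\delta_0)=0$.

Suppose that $\nu\ne\delta_0$ minimises $\mathcal D$ among measures on an interval $[0,A]$ or $[0,\infty)$. Varying $\nu$ towards point masses shows that it is concentrated on the minimum points of

$$\phi(\rho)=m+C_1p-C_2q .$$

Here $C_1=-\partial\mathfrak m/\partial p>0$ and $C_2=\partial\mathfrak m/\partial q$ are evaluated at $\int\Gamma\,d\nu$. By (7) and (21),

$$\frac{\phi'}p=1-C_1-C_2c+\frac{c^2G}p+C_1\kappa\,\frac{I_1(\kappa\rho)}{I_0(\kappa\rho)}.$$

Now $G$ increases, $p$ decreases, and $I_1/I_0$ increases strictly. So $\phi'/p$ is strictly increasing, and $\phi$ has at most one minimum point. Thus $\nu$ is a point mass and $\mathcal D(\nu)=0$.

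On $[0,A]$ a minimiser exists by compactness, so $\mathcal D\ge0$ there. Truncation extends this to all $\nu$. If $\mathcal D(\nu)=0$, then $\nu$ is a minimiser, and hence a point mass. ∎

**Proposition 3.** *If $\mu\ne\delta_1$, then for every $\tau>0$,*

$$\int_0^\tau K_*\,d\tau'<\int_0^\tau K_\mu\,d\tau'. \tag{23}$$

*Moreover, for any sequence of star graphs with rationally independent lengths and $v\to\infty$, we have $K_v\to K_*\,d\tau$ if and only if $\mu_v\to\delta_1$.*

*Proof.* The case $\mu=\delta_0$ of (23) follows from $K_*<1$. Otherwise, let $\nu$ be the image of $\ell\,d\mu$ under $w=1/\ell$, together with a mass $1-\theta$ at zero. Then

$$\Gamma_\mu=\int\Gamma(wa,wb)\,d\nu,\qquad m_\mu=\int m(wa,wb)\,d\nu+\mu(\{0\})\,|u| .$$

Lemma 2 gives $\mathfrak m_\mu\ge\mathfrak m$ on $\Delta_\theta$. The inequality is strict off the diagonal $\alpha=\beta$. Indeed, if $\nu$ is a point mass and $\mu\ne\delta_1$, then $\mu(\{0\})>0$.

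Extend $\mathfrak m_\mu$ continuously to $\Delta_1$ by the value $+\infty$. Near an off-diagonal point of the curve $\mathfrak m=2\tau$ there is an open set on which $\mathfrak m<2\tau<\mathfrak m_\mu$. So (23) follows from (18).

If $\mu_v\to\delta_1$, no part of the mean escapes to infinity. Hence $\max\lambda_j\to0$, and Proposition 1 applies.

Conversely, $K_v$ has an atom of mass $\varrho^2\lambda_j^2$ at $\lambda_j$. Convergence to $K_*\,d\tau$ therefore forces $\max\lambda_j\to0$. By (23), every subsequential limit of $\mu_v$ is then $\delta_1$. ∎

By (2) and (23), among sequences satisfying (4), equal lengths strictly minimise the limiting variance of the Lorentzian-smoothed level density, at every smoothing width.

## 7. Singularities of the form factor

Let $y_1<y_2<\cdots$ be the positive zeros of $J_0$, and put

$$\varphi=\pi-y_1,\qquad t_*=g(iy_1)=y_1J_1(y_1)e^{i\varphi},\qquad \tau_*=t_*/2 .$$

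Thus $|\tau_*|\approx0.624$ and $\varphi\approx0.737$. As observed in [6],

$$|g(iy)|^2=y^2\big(J_0(y)^2+J_1(y)^2\big)$$

has derivative $2yJ_0(y)^2$. It is therefore strictly increasing for $y>0$, and so is the sequence $y_n|J_1(y_n)|$.

To find all singularities we must control the critical points of $m$ throughout $\mathbb C^2$, and also exclude singularities coming from infinity. One formula does both.

Along a curve of constant $z\ne0$, (5) gives $dq/ds=(sp+h)/u$. Replace $s$ by $s+w$ and let $w\to+\infty$. Then one of $a,b$ tends to zero. The power series of $\beta$ gives

$$|\beta|\le|e^{-s}|\,e^{|b|+|ab|}, \tag{24}$$

and similarly for $\alpha$. Since $q=1-p-2\beta=-1+p+2\alpha$, we find that $q\to\pm1$. Hence

$$q=\pm1-\int_0^\infty e^{-w}\,\frac{(s+w)p+h}{\sqrt{(s+w)^2-z^2}}\,dw. \tag{25}$$

Here $p$ and $h$ are the values at the initial point, and the root is a continuous branch equal to $u$ at $w=0$.

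**Lemma 3.** *Write $P=(s,u)\in\mathbb C^2$. For every $A$, the inequality $\|P\|\,\|\nabla m(P)\|\ge1$ holds whenever $|m(P)|\le A$ and $\|P\|$ is sufficiently large.*

*Proof.* Suppose it fails along a sequence $P\to\infty$. Then $|p|,|q|\le1/\|P\|$, and $|h|\le A+1$ by (6).

If $|z|\le1$ along a subsequence, then $|I_0(z)|\ge\frac12$, so $e^{-s}\to0$. One of $|a|,|b|$ is at most $\frac12$. By (24), $q$ approaches $\pm1$, which is a contradiction.

If $|z|\ge1$, the numerator in (25) is at most $A+2+w$. The larger of the two factors $|s+w\pm z|$ is at least $\max(|s+w|,|z|)$. The smaller contributes only an inverse square root singularity in $w$, which is uniformly integrable. Splitting the integral at $w=|s|/2$ shows that it is $O(\|P\|^{-1/2})$. Again $q$ approaches $\pm1$, a contradiction. ∎

Conditions of this kind are a standard means of excluding critical points at infinity [13].

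**Proposition 4.** *The set $\Sigma$ of critical values of $m:\mathbb C^2\to\mathbb C$ has finitely many points in each disc. The function $K_*(t/2)$ continues analytically along every path avoiding $\Sigma\cup\{0\}$. The only points of $\Sigma$ with $|t|\le|t_*|$ are $t_*$ and $\bar t_*$.*

*Proof.* By Lemma 3, the critical points with $|m|\le A$ lie in a compact set. Only finitely many components of the analytic set $\{\nabla m=0\}$ meet it, and $m$ is constant on each. This proves the first statement.

*Continuation.* For $t>0$, (9) expresses $1-K_*(t/2)$ as the integral of $W\,du/p=-W\,ds/q$ along an arc in $\{m=t\}$. The arc joins $(a,b)=(0,t)$ to $(t,0)$. The form is holomorphic on every regular level curve.

Given a path of values $t$ avoiding $\Sigma\cup\{0\}$, we move the arc using the vector field $V=\overline{\nabla m}/\|\nabla m\|^2$, which satisfies $dm(V)=1$. Near the tracks of the two endpoints, use a partition of unity to replace $V$ by $\partial_a/m_a$ or $\partial_b/m_b$. This keeps the endpoints on the axes.

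By Lemma 3, $\|V\|\le\mathrm{const}\,(1+\|P\|)$ above the path. The flow therefore exists along the whole path. The integral over the transported arc is locally holomorphic in $t$ (see [14]), and provides the continuation.

*Critical values.* At a critical point $p=q=0$. Thus $z=\pm iy_n$ for some $n$, and by (6),

$$|m|=|h|=y_n|J_1(y_n)|\,e^{-\operatorname{Re}s}.$$

If $\operatorname{Re}s<0$, this exceeds $|t_*|$. If $\operatorname{Re}s\ge0$, then (25) gives $|m|=1/|\Phi(s)|$, where

$$\Phi(s)=\int_0^\infty e^{-w}\big((s+w)^2+y_n^2\big)^{-1/2}dw .$$

This function is holomorphic in the right half-plane, continuous on its closure, and tends to zero at infinity. It satisfies $\Phi'=\Phi-(s^2+y_n^2)^{-1/2}$.

For $s=i\eta$ with $\eta>0$, the integrand has argument in $(-\pi/2,0)$. So $\operatorname{Re}\Phi>0>\operatorname{Im}\Phi$, and

$$\frac d{d\eta}|\Phi(i\eta)|^2=\begin{cases}-2\operatorname{Im}\Phi/\sqrt{y_n^2-\eta^2}>0,&\eta<y_n,\\[2pt]-2\operatorname{Re}\Phi/\sqrt{\eta^2-y_n^2}<0,&\eta>y_n.\end{cases}$$

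By the maximum principle, $|\Phi|$ attains its maximum on the closed half-plane only at $s=\pm iy_n$. These values correspond to the critical points with $u=0$, where $|m|=y_n|J_1(y_n)|$. Hence $|m|>|t_*|$ at every critical point except $(s,u)=(\pm iy_1,0)$. ∎

Since $K_*$ is holomorphic at the origin, it is holomorphic in $|\tau|<|\tau_*|$. It is also holomorphic in a slightly larger disc, cut radially outwards from $\tau_*$ and $\bar\tau_*$. It remains to show that these two points are singular on this sheet. The local form below was predicted in [6].

**Proposition 5.** *Near $\tau_*$,*

$$K_*(\tau)=-U(\tau)\log(1-\tau/\tau_*)+U_1(\tau),\qquad U(\tau_*)=J_1(y_1)e^{i\varphi}, \tag{26}$$

*with $U$ and $U_1$ holomorphic. The series $K_*=\sum a_n\tau^n$ of [5] has radius of convergence exactly $\frac12y_1J_1(y_1)$, and*

$$a_n=\frac{2J_1(y_1)}n\left(\frac2{y_1J_1(y_1)}\right)^n\Big[\cos\big((n-1)(\pi-y_1)\big)+O(1/n)\Big]. \tag{27}$$

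*Proof.* We continue (22) along the segment $I$ from $0$ to $t_*$, with $0$ excluded. Since $F$ is even in $c$, take $0\le c\le1$. We first show that $F(\rho,c)=t$ has just one solution with $\operatorname{Re}\rho>0$ for each $t\in I$, unless $(t,c)=(t_*,0)$.

*Large $\rho$.* With $Y=1-\kappa\cos\vartheta\ge0$,

$$G=\frac1\pi\int_0^\pi\frac{1-e^{-\rho Y}}Y\,d\vartheta .$$

For $\operatorname{Re}w\ge0$ we have

$$\operatorname{Re}(1-e^{-w})\ge e^{-\operatorname{Re}w}\operatorname{Re}w,\qquad |\operatorname{Im}(1-e^{-w})|\le e^{-\operatorname{Re}w}|\operatorname{Im}w| .$$

So when $0\le\arg\rho\le\pi/2$, the argument of $\rho G$ lies in $[0,2\arg\rho]$. By (21),

$$\operatorname{Im}F(\rho,c)\ge\operatorname{Im}g(\rho), \tag{28}$$

and also $\operatorname{Re}F\ge\operatorname{Re}g$ if $\arg\rho\le\pi/4$. Now $g\sim\sqrt{2\rho/\pi}$ in the closed right half-plane. It follows, using conjugation for the lower quadrant, that $|F|\to\infty$ there uniformly in $c$.

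*The imaginary axis.* We have $g(iy)=iye^{-iy}(J_0+iJ_1)$, and

$$\frac d{dy}\arg g(iy)=-\frac{J_0J_1}{y(J_0^2+J_1^2)}.$$

The argument starts at $\pi/2$. Its local minima are $n\pi-y_n$. Its local maxima are $(n+\frac12)\pi-y_n'$, where $y_n'$ are the positive zeros of $J_1$.

By Sturm comparison, consecutive zeros of $J_0$ are less than $\pi$ apart. Those of $J_1$, including $0$, are more than $\pi$ apart. Hence $\varphi\le\arg g(iy)\le\pi/2$ for $y>0$, and the first inequality is strict for $y<y_1$. There are three cases.

* Let $y\ge y_1$. Then (28) gives $\operatorname{Im}F(iy,c)\ge|g(iy)|\sin\varphi\ge\operatorname{Im}t_*$. Equality throughout requires $y=y_1$. It also requires $c=0$, because $\operatorname{Re}G(iy,c)>0$ for $c<1$.

* Let $0<y<y_1$. Integration by parts gives
$$\operatorname{Im}G(iy,c)=\sin y\,J_0(\kappa y)+\kappa\int_0^y\sin w\,J_1(\kappa w)\,dw\ge0 .$$
By (21), $\operatorname{Re}F\le\operatorname{Re}g$. Together with (28) this gives $\operatorname{Im}(e^{-i\varphi}F)\ge\operatorname{Im}(e^{-i\varphi}g)>0$.

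* Let $y\le0$. Conjugating (28) gives $\operatorname{Im}F\le0$.

Thus $F(iy,c)\notin I$, except when $y=y_1$ and $c=0$.

By the argument principle, the number of solutions with $\operatorname{Re}\rho>0$ is constant on the connected set of pairs $(t,c)\ne(t_*,0)$. At $c=1$ it equals one. The solution is therefore simple and analytic in $(t,c)$. For small $t$ it is the branch $\rho\approx t$. So (22) holds along $I\setminus\{t_*\}$, and only a neighbourhood of $c=0$ can produce a singularity at $t_*$.

*Local form.* Put $\rho_*=iy_1$ and $E=t_*/\rho_*$. At $(\rho_*,0)$ we have $g'=0$, $g''=E$ and $W=-E^2$. By (21),

$$F=g(\rho)\,(1+c^2\rho/2)+O(c^4).$$

The Morse lemma with a parameter gives holomorphic coordinates $(r,\tilde c)$, tangent to $(\rho-\rho_*,c)$, in which

$$F=t_*(1+\rho_*\tilde c^2/2)+Er^2/2 .$$

For $t=t_*(1-\varepsilon)$, the equation $F=t$ becomes

$$r^2=y_1^2\tilde c^2-2iy_1\varepsilon .$$

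For small $\varepsilon>0$ and small real $c$, the principal root has $\operatorname{Re}\rho>0$. It is therefore the solution found above. The corresponding part of the integral (22) is

$$\int\frac{\Omega(r,\tilde c)}{\sqrt{y_1^2\tilde c^2-2iy_1\varepsilon}}\,d\tilde c,\qquad \Omega(0,0)=\rho_*W/E=-t_*,$$

with $\Omega$ holomorphic.

The part of $\Omega$ that is odd in $r$ contributes a holomorphic function of $\varepsilon$. The remaining integral passes between two coalescing branch points and is asymptotic to $(t_*/y_1)\log\varepsilon$. When $\varepsilon$ encircles zero, it changes by an integral around both branch points, which is holomorphic in $\varepsilon$. Subtracting the matching multiple of $\log\varepsilon$ leaves a single-valued function of at most logarithmic growth, hence a holomorphic one. This proves (26).

The conjugate formula holds at $\bar\tau_*$. By Proposition 4 there are no other singularities on the circle $|\tau|=|\tau_*|$. Singularity analysis [15] now gives (27). ∎

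## 8. Discussion

A bond of relative length $\ell$ contributes poles to the secular equation with density proportional to $\ell$ and residue proportional to $1/\ell$. The measure $\nu$ in Section 6 is thus the distribution of residues. When $\theta=1$ and $\mu(\{0\})=0$, it plays the role of the distribution of $|\psi_n(\mathbf x_0)|^2$ in the independent-pole model of a Šeba billiard [7]. The example (20) corresponds to exponentially distributed residues. Our proofs concern graphs, and make no claim about the spectrum of an actual billiard.

The positivity in (9) comes from working at imaginary energy differences. There the joint Laplace transform (13) is real, and the energy scale enters only as a factor in the exponent. The transform in $T$ can then be inverted directly, with no deformation of contours.

We have treated only the Kirchhoff condition at the centre. A coupling of order $v$ adds an imaginary multiple of $u$ to the exponent in (13). We do not know whether $K<1$ persists in that case.
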